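# Hyperbolic potentials for one-dimensional maps without growth conditions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f$ be a continuous self-map of a compact metric space $X$. For a continuous potential $\varphi$, put $S_n\varphi=\sum_{j<n}\varphi\circ f^j$, and let $P(\varphi)$ be the supremum of $h_\nu(f)+\int\varphi\,d\nu$ over invariant probability measures $\nu$. The potential is **hyperbolic** if $\sup\frac1nS_n\varphi<P(\varphi)$ for some $n$. Equivalently, $\int\varphi\,d\nu<P(\varphi)$ for every ergodic $\nu$ [IR, Proposition 3.1]. The map is **exact** if every nonempty open set is mapped onto $X$ by some iterate.

Let $\mathscr A$ be the class of maps treated in the Main Theorem of Li and Rivera-Letelier [LR1]. It consists of:

- the rational maps of degree at least 2;
- the $C^3$ interval maps with non-flat critical points whose Julia set is completely invariant and has at least two points, and which are exact on it.

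For these maps, $X$ is the Julia set. A hyperbolic Hölder potential then has a unique equilibrium state, which has positive entropy and is exponentially mixing. In the real case, the pressure is also analytic at such a potential in every Hölder direction. See [LR2, Theorem B] and [IR, Main Theorem].

Fix $\rho>0$, and let $\theta_n$ be the supremum of the diameters of the components of $f^{-n}(B(x,\rho))$, over $x\in X$. *Polynomial shrinking with exponent $\beta$* means that $\theta_n=O(n^{-\beta})$ for some $\rho$.

### Previous results

The classical theory for potentials of bounded variation assumes hyperbolicity or a stronger condition [HK]. Buzzi [B] proved positive entropy of equilibrium states for symbolically Hölder potentials. Inoquio-Renteria and Rivera-Letelier [IR], and Li [L] for interval maps, characterized hyperbolic Hölder potentials by the Lyapunov exponents of their equilibrium states.

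To my knowledge, the best general sufficient condition is still the following.

> **Theorem [LR1].** If $f\in\mathscr A$ has polynomial shrinking with exponent $\beta>1$, then every Hölder potential of exponent $\alpha>1/\beta$ is hyperbolic.

The recent results I know of concern special classes, such as Benedicks–Carleson maps [R1], intermittent maps [R2] and parabolic rational maps [R3].

### New results

The main theorem assumes neither shrinking nor smoothness. A *piecewise monotone* map is a continuous interval map with finitely many strictly monotone pieces.

**Theorem 1.** *Let $f$ be piecewise monotone. Let $X=f^{-1}(X)$ be a compact set with at least two points on which $f$ is exact. If $\varphi:X\to\mathbb R$ is continuous and of bounded variation, then*
$$\int\varphi\,d\nu<P(\varphi)$$
*for every non-atomic invariant probability measure $\nu$ on $X$. Thus $\varphi$ is hyperbolic unless a periodic orbit carries an equilibrium state.*

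For Lipschitz potentials of interval maps, this replaces polynomial shrinking by a necessary and sufficient condition.

**Theorem 2.** *For an interval map $f\in\mathscr A$, the following are equivalent.*

1. *Every periodic point in the Julia set is hyperbolic repelling.*
2. *Every Hölder potential of bounded variation is hyperbolic.*
3. *Every Lipschitz potential is hyperbolic.*

So under (1), whatever the critical orbits do, every Lipschitz potential has a unique, exponentially mixing equilibrium state, and there are no phase transitions among Lipschitz potentials.

The next result contains the theorem of [LR1], in both the real and complex cases, and reaches the endpoint exponent.

**Theorem 3.** *Let $f\in\mathscr A$ satisfy $\theta_n\to0$, and let $\varphi$ have modulus of continuity $\omega$. If*
$$\limsup_{n\to\infty}\frac1{\log n}\sum_{j=1}^n\omega(\theta_j)<1,$$
*then $\varphi$ is hyperbolic. In particular, under polynomial shrinking with exponent $\beta$, it suffices that $\omega(r)=o(r^{1/\beta})$.*

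In Theorem 2(3), "Lipschitz" cannot be replaced by "Hölder". The following theorem shows this and solves the problem posed in [LR1, §1.1].

**Theorem 4.** *Let $\ell>2$, let $f_\ell(x)=|x|^\ell+c$ be a Fibonacci map, and let $K$ be the closure of its critical orbit. There are $\alpha\in(0,1)$ and $C_*>0$ such that*
$$P\bigl(-C\operatorname{dist}(\cdot,K)^\alpha\bigr)=0\qquad\text{for all }C\ge C_*.$$
*These potentials are not hyperbolic. Moreover, as $\ell\to\infty$, any exponent of polynomial shrinking of $f_\ell$ is $O(\ell^{-1}\log\ell)$.*

The map $f_\ell$ is exact on its core and has only repelling cycles. For large $\ell$, therefore, Theorem 2 applies to it and the theorem of [LR1] does not.

There are two further consequences.

**Corollary 5.** *If $c\in\mathbb R$ and $z^2+c$ has no parabolic cycle, then every Lipschitz potential on its complex Julia set is hyperbolic.*

**Corollary 6.** *Every exact continuous piecewise affine interval map has a uniformly expanding iterate.*

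Corollary 6 is the exact case of a conjecture of Galeeva, Martens and Tresser [GMT]; see [H] for partial results. For general rational maps, the only improvement claimed here is Theorem 3.

## 2. The main estimate

In this section $f$ is piecewise monotone and exact on $I=[0,1]$. A *lap* is a component of $(0,1)$ minus the turning points. We write $[x,y]$ for the interval with endpoints $x,y$ in either order.

**Proposition 2.1.** *Let $\psi:I\to\mathbb R$ have bounded variation. Suppose a nonzero finite Borel measure $m$ on $(0,1)$ satisfies*
$$m(fA)\le\int_Ae^\psi\,dm\quad\text{for every Borel subset $A$ of a lap.}\tag{1}$$
*Then $\int\psi\,d\nu>0$ for every non-atomic invariant probability measure $\nu$.*

Suppose instead that $\int\psi\,d\nu\le0$. Put $K=\operatorname{supp}\nu$ and $V=\operatorname{Var}\psi$. The set $K$ is perfect and $fK=K$. By exactness, either $K=I$ or $K$ is a Cantor set.

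We study the $m$-lengths of sets of a fixed small $\nu$-measure. This excludes $K=I$ directly. In the Cantor case, it shows both that $K$ has no very isolated clusters and that a fold must create such clusters.

### 2.1. Lengths

For an interval $J$, put $|J|=m(\operatorname{int}J)$.

Every $y\in\operatorname{int}fJ$ has a non-turning preimage in $\operatorname{int}J$, because $f-y$ changes sign on $J$ and has finitely many zeros. Hence (1) gives
$$|fJ|\le e^{\sup_J\psi}|J|.\tag{2}$$
By exactness, every nondegenerate interval has positive length. Pulling back through non-turning preimages also shows that if $m$ has an atom, then its atoms are dense.

**If $K\ne I$, we may assume that $m$ has no atom in $K$.** Indeed, if $m$ has atoms, choose an atom $z\notin K$ and restrict $m$ to $E=\bigcup_{n\ge0}f^{-n}(z)$. This set is disjoint from $K$. Since $f^{-1}E\subset E$, the restriction still satisfies (1).

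### 2.2. Intervals of equal measure

Let $\Phi(x)=\nu([0,x])$, and let $q(u)=\min\{x:\Phi(x)\ge u\}$ for $0<u\le1$. Then $q(u)\in K$, $\Phi(q(u))=u$, and $q$ sends Lebesgue measure to $\nu$. Extend $q$ by $0$ for $u\le0$ and by $1$ for $u>1$.

Write $\psi=\psi^+-\psi^-$, where $\psi^\pm$ are nondecreasing and their variations add up to $V$. For $0<t<1/2$, set
$$\psi_t(x)=\psi^+\bigl(q(\Phi(x)+2t)\bigr)-\psi^-\bigl(q(\Phi(x)-2t)\bigr).$$
Translating a monotone function by $2t$ changes its integral over $[0,1]$ by at most $2t$ times its variation. This gives an estimate of Denjoy–Koksma type:
$$\psi(z)\le\psi_t(x)\ \text{ if }\nu([x,z])<2t,\qquad\quad\int\psi_t\,d\nu\le2Vt.\tag{3}$$

For $0<u\le1-t$, put $J_u=[q(u),q(u+t)]$. Then $\nu(fJ_u)\ge\nu(J_u)=t$. For fixed $t$, the lengths $|J_u|$ and $|fJ_u|$ are therefore bounded away from zero. By (2) and (3),
$$\int_0^{1-t}\log\frac{|fJ_u|}{|J_u|}\,du\le\int_0^{1-t}\psi_t(q(u))\,du\le C_0t,\qquad C_0=2V+\sup|\psi|.\tag{4}$$

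The next lemma is a measure-theoretic analogue of the interwinding theorem for cycles of Martens and Tresser [MT], which suggested it. Its proof checks a condition of Hall type.

**Lemma 2.2.** *Let $A,B$ be bounded Borel functions on $(0,1-t]$ such that $A(v)\le B(u)$ whenever $J_v\subset fJ_u$. Then $\operatorname{Leb}\{B\le r\}\le\operatorname{Leb}\{A\le r\}$ for every $r$. In particular, $\int A\le\int B$.*

*Proof.* Let
$$\Gamma(u)=\{v:[v,v+t]\subset\Phi(fJ_u)\}.$$
This is a nonempty interval, possibly a point. For $v\in\Gamma(u)$ we have $J_v\subset fJ_u$, unless $v$ belongs to the countable set consisting of $0$ and the values taken more than once by $\Phi$.

Given an open interval $(a,b)$, let $U=\{u:\Gamma(u)\subset(a,b)\}$. The map $q$ sends $U+[0,t]$ into $f^{-1}\Phi^{-1}(a,b+t)$. By invariance, this set has $\nu$-measure at most $b-a+t$. If $U\neq\emptyset$, it follows that
$$\operatorname{Leb}U+t\le\operatorname{Leb}(U+[0,t])\le b-a+t.$$
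So $\operatorname{Leb}U\le b-a$.

Now let $O$ be any bounded open set containing $\{A\le r\}$ and the countable exceptional set. If $B(u)\le r$, then $\Gamma(u)$ lies in one component of $O$. Summing over components gives $\operatorname{Leb}\{B\le r\}\le\operatorname{Leb}O$. Take the infimum over $O$. ∎

### 2.3. The case $K=I$

An exact map has a turning point. So some open interval $T$ is the homeomorphic image of each of two disjoint open intervals. Fix distinct points $z_1,\dots,z_M\in T$, choosing them to be atoms if $m$ has atoms.

For small $t$, we construct closed intervals $Z_i$ with $\nu(Z_i)=t/4$, shrinking to $z_i$ as $t\to0$, such that
$$Z_i\cup J_v\subset J:=fJ_u\ \text{ and }\ Z_i\cap J_v=\emptyset\quad\Longrightarrow\quad|J_v|\le\tfrac9{10}|J|.\tag{5}$$
Since $K=I$, the Euclidean diameters of $J_u$ and $fJ_u$ tend to zero uniformly as $t\to0$.

*If the $z_i$ are atoms,* take $Z_i$ with $z_i$ in its interior. Then $|J|\ge m(\{z_i\})$, while $J_v$ lies in a shrinking punctured neighborhood of $z_i$. Thus (5) holds for small $t$.

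*If $m$ has no atoms,* choose $Z_i$ to maximize
$$|Z|-\tfrac18\bigl|[\min Z,z_i]\bigr|$$
among closed intervals with $\nu(Z)=t/4$. Comparison with the interval starting at $z_i$ gives $|[\min Z_i,z_i]|\le8|Z_i|\to0$, so $Z_i$ shrinks to $z_i$. In the situation of (5), divide $J_v$ into four intervals of $\nu$-measure $t/4$. By maximality, each has length at most $|Z_i|+|J|/8$. Therefore
$$|J_v|\le4|Z_i|+\tfrac12|J|\le4(|J|-|J_v|)+\tfrac12|J|,$$
which is (5).

Put $\kappa=\log(10/9)$. By (5), Lemma 2.2 applies to
$$A(v)=\log|J_v|-\kappa\,\mathbf 1[J_v\text{ meets some }Z_i],$$
$$B(u)=\log|fJ_u|-\kappa\,\mathbf 1[fJ_u\text{ contains some }Z_i].$$

The first indicator has integral at most $5Mt/4$. For the second, each $Z_i$ is the image of two intervals, each of $\nu$-measure at most $t/4$. Each of these $2M$ intervals is contained in $J_u$ for a set of $u$ of measure at least $3t/4$. For small $t$ these sets are disjoint, since the intervals shrink to distinct interior points. So the second indicator has integral at least $3Mt/2$.

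Lemma 2.2 and (4) now give $\kappa Mt/4\le C_0t$. Since $M$ is arbitrary, this is a contradiction.

### 2.4. The Cantor case: no isolated clusters

From now on $K$ is a Cantor set containing no atom of $m$. Then $d(x,y)=|[x,y]|$ is a metric on $K$ inducing its usual topology. A *gap* is a bounded component of $\mathbb R\setminus K$.

**Lemma 2.3.** *If $a,b\in K$ and $C=K\cap[a,b]$ has sufficiently small positive measure, then*
$$d(C,K\setminus C)\le2e^{2V}d(a,b).$$

*Proof.* Put $t=\nu(C)$, and take all balls in $(K,d)$. Spheres have at most two points, so the measure of a ball is continuous in its radius. Define
$$R(x)=\max\{r:\nu(\overline B(x,r))\le t\}.$$
This function is positive and 1-Lipschitz. Since $K=\operatorname{supp}\nu$ is compact, $\max R\to0$ as $t\to0$. Take $t$ so small that every gap containing a turning point has length greater than $\max R$.

If $r$ is slightly larger than $R(x)$, then $\overline B(x,r)$ has measure in $(t,2t)$. By (2) and (3), its image lies in $\overline B(fx,e^{\psi_t(x)}r)$, which must then have measure greater than $t$. Hence $R(fx)\le e^{\psi_t(x)}R(x)$. By invariance and (3),
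$$g:=\psi_t+\log R-\log R\circ f\ge0,\qquad\int g\,d\nu\le2Vt.\tag{6}$$

Put $C_n=f^nC$ and $H_n=f^n[a,b]$. Call $n$ *good* if $R>|H_n|$ on $C_n$. For good $n$ and any $x\in C_n$, we claim that
$$C_n=K\cap H_n=B(x,R(x)),\qquad\nu(H_n)=t.\tag{7}$$
The inclusions from left to right are clear, and $\nu(C_n)\ge t\ge\nu(B(x,R(x)))$. The set $B(x,R(x))\setminus C_n$ is thus open in $K$ and null, hence empty. This proves (7).

Suppose the conclusion of the lemma fails. Then $R>2e^{2V}|H_0|$ on $C$, so $0$ is good.

Assume that $0,\dots,n-1$ are good and that $C_0,\dots,C_{n-1}$ are pairwise disjoint. By (6),
$$\int_CS_ng\,d\nu\le\sum_{j<n}\int_{C_j}g\,d\nu\le2Vt.$$
So $S_ng(x)\le2V$ for some $x\in C$. By (2), (3) and (7), we have $|H_{j+1}|\le e^{\psi_t(f^jx)}|H_j|$ for $j<n$. Consequently
$$\frac{R(f^nx)}{|H_n|}\ge e^{-S_ng(x)}\frac{R(x)}{|H_0|}>2.$$
Since $R$ is 1-Lipschitz, $n$ is good.

Each $C_j$ has measure at least $t$, so there is a first $n$ for which $C_n$ meets an earlier $C_i$. All indices up to $n$ are good, and (7) gives $C_n=C_i$.

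Finally, $H_j$ is the convex hull of $C_j$ for every $j\le n$. This holds for $j=0$. If it holds for $j$, then $|H_j|<\max R$ forces every turning point in $H_j$ to lie in $K$, and hence in $C_j$. The extrema of $f$ on $H_j$ are then attained on $C_j$, which gives the assertion for $j+1$.

Thus $f^{n-i}H_i=H_i$, although $0<\nu(H_i)<1$. This contradicts exactness. ∎

### 2.5. Counting gaps

Let $N(r)$ be the number of gaps $G$ with $|G|>r$, and let $N_f(r)$ be the number with $|fG|>r$. Both are finite, by (2) and the finiteness of $m$. Put
$$\mathcal B=\{r>0:N_f(r)>N(r)\}.$$

**Lemma 2.4.** $\int_{\mathcal B}dr/r<\infty$.

*Proof.* Set
$$D_t(r)=\frac1t\Bigl(\operatorname{Leb}\{u:|fJ_u|>r\}-\operatorname{Leb}\{u:|J_u|>r\}\Bigr).$$
Lemma 2.2 gives $D_t\ge0$, and (4) gives $\int_0^\infty D_t(r)\,dr/r\le C_0$.

On a gap $G$, the function $\Phi$ has a constant value $u_G\in(0,1)$, and distinct gaps have distinct values. Moreover, $G\subset J_u$ exactly when $u_G-t<u\le u_G$. So for fixed $r$ and small $t$,
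$$\operatorname{Leb}\{u:|fJ_u|>r\}\ge tN_f(r).$$

Suppose $r$ is not the length of a gap. We claim that, for small $t$, every $J_u$ with $|J_u|>r$ contains a gap longer than $r$. Any limit of such intervals as $t\to0$ has endpoints in $K$, zero $\nu$-measure, and length at least $r$. It is therefore the closure of a gap longer than $r$. The approximating intervals have endpoints in $K$, so they eventually contain this gap. The claim follows by compactness, and gives
$$\operatorname{Leb}\{u:|J_u|>r\}\le tN(r).$$

Thus $\liminf_{t\to0}D_t(r)\ge1$ for almost every $r\in\mathcal B$. Apply Fatou's lemma. ∎

**Lemma 2.5.** *Let $r\notin\mathcal B$ and $x,y\in K$. If no gap longer than $r$ lies between $fx$ and $fy$, then every gap $G$ between $x$ and $y$ satisfies $|fG|\le r$.*

*Proof.* The gaps with $|G|>r$ cut $K$ into $N(r)+1$ *blocks*. The gaps with $|fG|>r$ cut $K$ into $N_f(r)+1$ *pieces*.

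Each piece maps into one block. Otherwise it has points mapping to both sides of a gap $G'$ with $|G'|>r$. A closest pair of such points bounds a gap $G$ inside the piece with $fG\supset G'$, which is impossible.

Since $fK=K$, every block receives a piece. Since $N_f(r)\le N(r)$, it receives exactly one. As $fx$ and $fy$ lie in the same block, $x$ and $y$ lie in the same piece. ∎

### 2.6. End of the proof of Proposition 2.1

**The map $f|_K$ is injective.** Suppose $fx=fy$ for distinct $x,y\in K$, and take a gap $G$ between them. Lemma 2.5 gives $(0,|fG|)\subset\mathcal B$, contradicting Lemma 2.4. So $f|_K$ is a homeomorphism of $K$.

**Some turning point is accumulated by $K$ from both sides.** Otherwise there is $\delta\in(0,1)$ such that $f$ is monotone between any two points of $K$ at Euclidean distance less than $\delta$. If the orbits of distinct $x,y\in K$ stayed that close, then $f^n[x,y]=[f^nx,f^ny]\ne I$ for all $n$, contrary to exactness. So $f|_K$ would be positively expansive. But a compact metric space carrying a positively expansive homeomorphism is finite (Schwartzman's theorem; see [CK]).

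**This turning point produces isolated clusters.** Call it $c$, and put $v=f(c)$. By symmetry, assume $c$ is a local minimum. Since $f|_K$ is a homeomorphism, every point of $K\setminus\{v\}$ near $v$ lies to the right of $v$, and its unique preimage in $K$ is near $c$. Color the point according to the side of $c$ on which this preimage lies.

The two color classes are disjoint and closed away from $v$, and both accumulate at $v$. Between points of different colors there is a gap whose endpoints have different colors. Such gaps can accumulate only at $v$. They therefore form a sequence $G_k=(a_k,b_k)$ decreasing to $v$, with $b_{k+1}\le a_k$. Put $e_k=d(a_{k+1},a_k)$.

The set $K\cap[b_{k+1},a_k]$ has one color, while $a_{k+1}$ and $b_k$ have the other. Hence the preimages of $a_{k+1}$ and $b_k$ bound a gap $G$ with
$$fG=(a_{k+1},b_k),\qquad|fG|=|G_k|+e_k.$$
The preimage of $b_k$ is the endpoint of $G$ farther from $c$, and the preimage of $a_k$ is on the other side of $c$. So $G$ lies between these two preimages. Applying Lemma 2.5 to them gives
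$$\bigl[\,|G_k|,\ |G_k|+e_k\bigr)\subset\mathcal B.$$

These intervals tend to $0$, so Lemma 2.4 implies $e_k=o(|G_k|)$. Since $|G_k|\le e_{k-1}$, we also have $e_k=o(e_{k-1})$. Therefore
$$d(v,a_k)=\sum_{j\ge k}e_j=o(|G_k|).$$

The sets $K\cap[v,a_k]$ have positive measure tending to zero. For large $k$, their distance from the rest of $K$ is $|G_k|$. This contradicts Lemma 2.3 and proves Proposition 2.1. ∎

## 3. Proofs of Theorem 1 and Corollary 6

For a bounded function $\varphi$ on $X$ and a point $w\in X$, define
$$p(\varphi,w)=\limsup_{n\to\infty}\frac1n\log\sum_{y\in f^{-n}(w)}e^{S_n\varphi(y)}.$$

**Lemma 3.1.** *Let $(f,X)$ be as in Theorem 1, or a rational map on its Julia set. For continuous $\varphi$, we have $p(\varphi,w)\le P(\varphi)$ for all but countably many $w\in X$.*

*Proof.* The rational case is [P, Lemma 4], also stated in [LR1, §2.2].

In the real case, each $x\in X$ outside the countable grand orbit of the turning points has an itinerary $a(x)$ with respect to the monotone pieces. Let $\widehat X$ be the closure of the set of pairs $(x,a(x))$, with the map $f\times\mathrm{shift}$. The fiber over $x$ contains only one-sided limits of itineraries at $x$, so it has at most two points. The projection $\widehat X\to X$ therefore preserves the entropy of invariant measures, and the pressure on $\widehat X$ is at most $P(\varphi)$.

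For $w$ outside that grand orbit, distinct points of $f^{-n}(w)$ have distinct itineraries of length $n$. They lift to an $(n,\varepsilon)$-separated set, with $\varepsilon$ independent of $n$. The variational principle finishes the proof. ∎

**Lemma 3.2.** *Let $f$ be piecewise monotone and exact on $I$, and let $\varphi$ have bounded variation. Then $\int\varphi\,d\nu<p(\varphi,w)$ for every $w\in I$ and every non-atomic invariant probability measure $\nu$.*

*Proof.* By lowering $\varphi$ at countably many points, we may assume it is lower semicontinuous. This preserves the integral and does not increase $p=p(\varphi,w)$, which is finite.

Following Patterson's construction, for $s>p$ let $m_s$ be the probability measure proportional to
$$\sum_{n\ge0}\ \sum_{y\in f^{-n}(w)}e^{S_n\varphi(y)-ns}\delta_y.$$
Then $m_s(fA)\le\int_Ae^{s-\varphi}\,dm_s$ for every Borel set $A$. Let $m$ be a weak limit along a sequence $s\downarrow p$. Some iterate maps $[1/3,2/3]$ onto $I$, so $m_s([1/3,2/3])$ is bounded away from zero. Hence $m((0,1))>0$.

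Let $A$ be a compact subset of a lap, and let $A'$ be a compact neighborhood of $A$ in that lap. The set $fA'$ is a neighborhood of $fA$, and $\mathbf 1_{A'}e^{p-\varphi}$ is upper semicontinuous. Thus
$$m(fA)\le\liminf m_s(fA')\le\int_{A'}e^{p-\varphi}\,dm.$$
Shrinking $A'$ to $A$ and using inner regularity, we obtain (1) with $\psi=p-\varphi$. Apply Proposition 2.1. ∎

**Proof of Theorem 1.** By exactness, $X$ is perfect. Let $\pi$ be the distribution function of a non-atomic probability measure with support $X$. For $x<y$, we have $\pi(x)=\pi(y)$ exactly when $(x,y)\cap X=\emptyset$.

Since $f^{-1}X=X$, the map $f$ sends fibers of $\pi$ into fibers. It induces a continuous map $\bar f$ of $[0,1]$. This map is exact and weakly monotone on finitely many pieces. Exactness excludes intervals of constancy, so $\bar f$ is piecewise monotone.

The function $\bar\varphi(y)=\varphi(\min(X\cap\pi^{-1}y))$ has bounded variation, and $\bar\varphi\circ\pi=\varphi$ off a countable subset of $X$. The measure $\pi_*\nu$ is non-atomic and invariant.

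Only countably many fibers are nontrivial. So for all but countably many $w\in X$, every iterated $\bar f$-preimage of $\pi w$ has a trivial fiber, and $p(\bar\varphi,\pi w)=p(\varphi,w)$. For a suitable $w$, Lemmas 3.2 and 3.1 give
$$\int\varphi\,d\nu=\int\bar\varphi\,d\pi_*\nu<p(\varphi,w)\le P(\varphi).\qquad∎$$

**Proof of Corollary 6.** Lebesgue measure satisfies (1) with $\psi=\log|Df|$. Construct $\widehat X$ as in Lemma 3.1, using the affine pieces. Then $\psi$ lifts to a continuous function on $\widehat X$.

An ergodic measure on $\widehat X$ with non-atomic projection gives $\psi$ positive integral, by Proposition 2.1. Any other ergodic measure is periodic. It corresponds to a one-sided neighborhood of a periodic point on which some iterate is affine, fixes the point and preserves the side. Exactness forces the slope to exceed $1$.

So every invariant measure on $\widehat X$ gives $\psi$ positive integral. By compactness, $\min S_n\psi>0$ for some $n$. ∎

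## 4. Proofs of Theorems 2 and 3

The following lemma is a simplified form of the free iterated function systems of [IR, LR1].

**Lemma 4.1.** *Let $f\in\mathscr A$, let $\varphi$ be continuous, and let $B\subset X$ be nonempty and relatively open. Let $b_n\ge0$ satisfy $\sum b_n=\infty$. Suppose that, for every $N$, each $w_0\in B$ has a backward orbit $w_0,\dots,w_N$ with $e^{S_n\varphi(w_n)}\ge b_n$ for all $n\le N$. Then $P(\varphi)>0$.*

*Proof.* By exactness, choose $M$ so that $f^MB=X$ and every point of $X$ has at least two preimages under $f^M$. Choose a residue class modulo $M$ on which $\sum b_n$ diverges.

Given $z\in X$, take $w_0\in B\cap f^{-M}(z)$ and a backward orbit as in the statement. For each $n\le N-M$ in the chosen class, pick
$$y_n\in f^{-M}(w_n)\setminus\{w_{n+M}\}.$$
Regard $y_n$ as a node of depth $n+2M$ in the preimage tree of $z$. None of these nodes descends from another. Their total weight satisfies
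$$\sum_ne^{S_{n+2M}\varphi(y_n)}\ge e^{-2M\sup|\varphi|}\sum_nb_n\ge2,$$
provided $N$ is large, independently of $z$.

Repeat the construction at each selected node. After $k$ rounds we have distinct nodes of depth at most $k(N+M)$ and total weight at least $2^k$. Hence $p(\varphi,z)>0$ for every $z$, and Lemma 3.1 applies. ∎

For an invariant measure $\mu$, write $\chi(\mu)=\int\log|Df|\,d\mu$. For ergodic $\mu$, Ruelle's inequality says that $h_\mu\le\max\{\chi(\mu),0\}$ in the real case, and $h_\mu\le2\max\{\chi(\mu),0\}$ in the complex case.

**Proof of Theorem 2.** (1)⇒(2). By Theorem 1, it suffices to treat a measure $\nu$ on a periodic orbit. Normalize $\int\varphi\,d\nu=0$. Points of $X$ near the orbit have backward orbits that approach it at a uniform exponential rate. Since $\varphi$ is Hölder, its sums along these backward orbits are uniformly bounded. Lemma 4.1, with constant $b_n>0$, gives $P(\varphi)>0$.

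(2)⇒(3) is immediate.

(3)⇒(1). Attracting cycles do not lie in $X$. Suppose $O\subset X$ is a neutral cycle of period $N$. The function $\log|Df^N|$ vanishes on $O$, is Lipschitz near $O$, and is bounded above. So $\log|Df^N|\le C\operatorname{dist}(\cdot,O)$ for some $C>0$. Ruelle's inequality gives $P(-C\operatorname{dist}(\cdot,O))\le0$. This Lipschitz potential vanishes on $O$, so it is not hyperbolic. ∎

**Proof of Theorem 3.** Let $\nu$ be ergodic and normalize $\int\varphi\,d\nu=0$. We must show $P(\varphi)>0$. Choose $\gamma\in(0,1)$ and $C$ such that
$$\sum_{j=1}^n\omega(\theta_j)\le\gamma\log(n+1)+C\quad\text{for all }n.$$

Consider the natural extension of $\nu$ on backward orbits $(x_0,x_1,\dots)$, with the measure-preserving shift $T$. For $0<z<1$, the sum
$$u_z=\sum_{n\ge0}z^ne^{S_n\varphi(x_n)}$$
is finite almost everywhere, by the ergodic theorem. It satisfies $u_z=1+ze^{\varphi(x_1)}u_z\circ T$, so
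$$\frac1{u_z}\le\log\frac{u_z}{u_z-1}=\log\frac1z-\varphi(x_1)+\bigl(\log u_z-\log u_z\circ T\bigr).$$
A measurable coboundary $h-h\circ T$ that is bounded below has integral at most $0$: truncate $h$ and apply Fatou's lemma. Hence $\int u_z^{-1}\le\log(1/z)$.

Since $(n+1)(1-z)z^n\le1$, we have $(n+1)^{-\gamma}\ge(1-z)^\gamma z^n$. Therefore
$$U:=\sum_{n\ge0}(n+1)^{-\gamma}e^{S_n\varphi(x_n)}\quad\text{satisfies}\quad\int U^{-1}\le(1-z)^{-\gamma}\log\frac1z.$$
Letting $z\to1$ shows that $U=\infty$ almost everywhere.

Fix a typical backward orbit. Let $W_n$ be the component of $f^{-n}(B(x_0,\rho))$ containing $x_n$. We claim that the decreasing sets $f^nW_n$ all contain a fixed nonempty relatively open set $B\subset X$.

- In the complex case, $f^nW_n=B(x_0,\rho)$.
- In the real case with $\nu$ non-atomic, we may assume that $X$ accumulates at $x_0$ from both sides. For large $n$, the interval $W_n$ is not the whole domain, so one of its endpoints maps to distance $\rho$ from $x_0$. Thus $f^nW_n$ contains $(x_0-\rho,x_0)$ or $(x_0,x_0+\rho)$. Since the sets decrease, one choice works for all $n$.
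- In the real case with $\nu$ periodic, the cycle contains no critical point, so $f$ is a local homeomorphism of the domain near it. Since $\theta_n\to0$, we have $fW_{n+1}=W_n$ for large $n$. Thus $f^nW_n$ stabilizes at a neighborhood of $x_0$.

For each $N$, every $w_0\in B$ therefore has a backward orbit with $w_n\in W_n\cap X$ for $n\le N$. Along it,
$$e^{S_n\varphi(w_n)}\ge e^{-C}(n+1)^{-\gamma}e^{S_n\varphi(x_n)}.$$
The right-hand sides have infinite sum, so Lemma 4.1 applies. ∎

## 5. Proof of Corollary 5

Suppose a Lipschitz potential $\varphi$ is not hyperbolic for $f(z)=z^2+c$. The Main Theorem of [IR] says that a Hölder potential is hyperbolic exactly when all its equilibrium states have positive Lyapunov exponent. So there is an ergodic equilibrium state $\nu$ with $\chi(\nu)\le0$. By Ruelle's inequality, $\int\varphi\,d\nu=P(\varphi)$.

Hyperbolic and critically finite maps have no such measure on their Julia sets. Hence $c\in(-2,1/4)$, there is no attracting cycle in $\mathbb C$, and the closure $Q\subset\mathbb R$ of the critical orbit is infinite. A quadratic polynomial has at most one non-repelling cycle in $\mathbb C$. By symmetry its multiplier would be real, so all cycles in $\mathbb C$ are repelling. Thus $\nu$ is non-atomic, and the filled Julia set equals $X$.

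The map $f$ strictly expands the hyperbolic metric $\lambda(z)|dz|$ of $\mathbb C\setminus Q$ at every point outside $f^{-1}Q$. If $\nu(Q)=0$, then
$$\log|Df|+\log\lambda\circ f-\log\lambda>0\quad\nu\text{-almost everywhere}.$$
Truncating $\log\lambda$ and applying Fatou's lemma would give $\chi(\nu)>0$. So $\nu(Q)=1$, by ergodicity.

*Suppose $f$ is finitely renormalizable.* Then the critical orbit lies in a cycle of real intervals, on each of which some iterate $f^N$ is exact [MS]. Theorem 1, applied to $f^N$ and $S_N\varphi$, gives $P(\varphi)>\int\varphi\,d\nu$, a contradiction.

*Suppose $f$ is infinitely renormalizable.* For a renormalization period $N$, let $X_1,\dots,X_N$ be the small Julia sets, and put $I_j=X_j\cap\mathbb R$. We use two standard facts.

- The intervals $I_j$ have disjoint interiors, and their union decreases, as $N\to\infty$, to a set of Lebesgue measure zero [MS].
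- The renormalizations have quadratic-like extensions whose moduli are bounded below [LS, LY]. By compactness of such maps and Koebe's theorem, $\operatorname{diam}X_j\le C\operatorname{diam}I_j$, with $C$ independent of $j$ and $N$.

Consequently $\sum_j\operatorname{diam}X_j\to0$. The measure of maximal entropy of the renormalization gives an $f$-invariant measure $\mu$ of entropy $(\log2)/N$. Both $\mu$ and $\nu$ give mass $1/N$ to each $X_j$. So for large $N$,
$$P(\varphi)-\int\varphi\,d\nu\ge\frac1N\Bigl(\log2-\operatorname{Lip}(\varphi)\sum_j\operatorname{diam}X_j\Bigr)>0,$$
again a contradiction. ∎

## 6. Proof of Theorem 4

In this section, lengths are Euclidean. Let $F_{-1}=F_0=1$ and $F_{k+1}=F_k+F_{k-1}$. Write $f=f_\ell$ and
$$c_n=f^n(0),\qquad d_k=|c_{F_k}|,\qquad V_k=[-d_k,d_k],\qquad a_k=\log(d_k/d_{k+1}).$$

We use the following combinatorial facts, valid for all large $k$ [BKNS, Propositions 2.1 and 2.2 of the preprint].

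- The $d_k$ decrease strictly, and $c_{F_k}$ and $c_{F_{k+2}}$ have opposite signs.
- The map $g_k=f^{F_k-1}$ sends an interval $T_k\supset fV_{k+1}$ diffeomorphically onto the interval between $c_{F_{k-2}}$ and $c_{F_{k-4}}$.
- The point $y_k=f^{F_k}(c_{F_{k+2}})$ has the sign of $c_{F_k}$, and $|y_k|>d_{k+1}$.

In particular,
$$f^{F_k}V_{k+1}=[c_{F_k},c_{F_{k+2}}]\subset V_k.\tag{8}$$

### Step 1: bounded geometry

This step follows ideas of [LM, KN, BKNS]. We include it to track the dependence on $\ell$.

Consider the endpoint of $T_k$ that maps to $c_{F_{k-4}}$, followed by the points $c_1$, $f(c_{F_{k+2}})$ and $f(c_{F_{k+1}})$. Their images under $g_k$ are $c_{F_{k-4}}$, $c_{F_k}$, $y_k$ and $c_{F_{k+2}}$. Since $f$ has negative Schwarzian derivative, $g_k$ expands cross-ratios. For these four points, this gives
$$\frac{d_{k+1}^\ell-d_{k+2}^\ell}{d_{k+2}^\ell}\ge\frac{d_{k+1}}{d_k-d_{k+1}}\cdot\frac{d_{k-4}-d_k}{2d_{k-4}}.$$
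With $s_k=a_k+a_{k+1}$, it follows that
$$(e^{\ell s_k}-1)(e^{s_k}-1)\ge\tfrac12(1-e^{-s_{k-2}}).$$
Hence $s_k\le1/(100\ell)$ implies $s_{k-2}\le s_k/2$. Descending to a bounded range of indices shows that $s_k>1/(100\ell)$ for all large $k$.

The range of $g_k$ contains the interior of $V_{k-2}$. By (8) and the Koebe principle, $g_k$ has distortion $O(\ell^2)$ on $fV_{k+1}$. Therefore
$$|Dg_k|=e^{O(\log\ell)}\,d_k/d_{k+1}^\ell\quad\text{on }fV_{k+1},\tag{9}$$
for large $k$, with absolute implied constants.

Substitute (9) into the chain rule
$$|Dg_{k+1}(c_1)|=|Dg_k(c_1)|\cdot\ell d_k^{\ell-1}\cdot|Dg_{k-1}(f(c_{F_k}))|.$$
The result is $\ell a_{k+1}=a_k+a_{k-1}+O(\log\ell)$. Since $\ell>2$, the sequence $(a_k)$ is bounded, and
$$\limsup_{k\to\infty}a_k=O\Bigl(\frac{\log\ell}{\ell-2}\Bigr).$$

By (8), $\theta_{F_k}\ge d_{k+1}$ for large $k$. Since $F_k$ grows exponentially at a rate independent of $\ell$, the last assertion of Theorem 4 follows.

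Now fix $\ell$. By (9) and the boundedness of $(a_k)$, there is $D$ such that
$$|Df^{F_k}|\le D\quad\text{on }V_{k+1}\text{ for all large }k.\tag{10}$$

### Step 2: derivatives grow polynomially on $K$

Write $i\ge1$ as a sum of distinct, non-consecutive numbers $F_k$ with $k\ge0$, and let $\kappa(i)$ be the smallest index used. Applying (8) from the largest index downwards shows that $c_i\in V_{\kappa(i)}$ when $\kappa(i)$ is large. Also,
$$\kappa(i+F_{\kappa(i)-1})>\kappa(i).$$

Split the orbit segment of length $n$ starting at $c_i$ as follows. While the remaining time allows it, take a step of length $F_{\kappa-1}$, where $\kappa$ is evaluated at the current time. These steps have strictly increasing indices. Then write the remaining time as a sum of distinct Fibonacci numbers, and take those steps in decreasing order.

There are $O(\log(n+1))$ steps. By (8), each step of length $F_k$ with $k$ large starts in $V_{k+1}$, so (10) bounds its derivative. The other steps have bounded length, hence bounded derivative. Since the critical orbit is dense in $K$, there is $A\ge1$ such that
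$$|Df^j(y)|\le n^A\qquad(y\in K,\ 0\le j\le n,\ n\ge2).\tag{11}$$

### Step 3: the same holds near $K$

Let $\Lambda$ be a Lipschitz constant for $Df$, and put $Q=n^A$. Fix $y\in K$, and consider all $x$ with $|x-y|\le\delta:=(4n\Lambda Q^2)^{-1}$. We have
$$Df^j(x)-Df^j(y)=\sum_{i<j}Df^i(x)\,\bigl(Df(f^ix)-Df(f^iy)\bigr)\,Df^{j-i-1}(f^{i+1}y).$$
Suppose $j\le n$ and $|Df^i|\le2Q$ on this neighborhood for all $i<j$. By (11), the right-hand side is at most $4n\Lambda Q^3\delta=Q$ in absolute value. By induction, $|Df^j(x)|\le2Q$ for all $j\le n$.

Thus there is $b\ge1$ such that, for $n\ge2$,
$$\operatorname{dist}(x,K)\le n^{-b}\quad\Longrightarrow\quad|Df^j(x)|\le n^b\ \text{ for all }j\le n.\tag{12}$$

### Step 4: the pressure vanishes

Put $\alpha=1/(2b)$ and $\eta=\operatorname{dist}(\cdot,K)^\alpha$. Call $n\ge2$ *costly* for $x$ if $\operatorname{dist}(f^jx,K)>n^{-b}$ for all $0\le j\le n/2$. In that case, $S_n\eta(x)\ge\sqrt n/2$.

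Choose $C_1\ge\log\sup|Df|$ such that $C_1\sqrt{n/2}+b\log n\le C_1\sqrt n$ for all $n\ge2$. If no time in $[2,n]$ is costly for $x$, then
$$\log|Df^n(x)|\le C_1\sqrt n.\tag{13}$$
This is clear for $n\le1$. For $n\ge2$, some $j\le n/2$ satisfies $\operatorname{dist}(f^jx,K)\le n^{-b}$. Apply induction to the first $j$ iterates and (12) to the rest.

If $n$ is the first costly time for $x$, then (13) gives
$$\log|Df^n(x)|\le C_1\sqrt{n-1}+C_1\le4C_1S_n\eta(x).$$
Cut an arbitrary orbit segment at successive first costly times, and use (13) on the final part. This yields
$$\log|Df^N|\le4C_1S_N\eta+C_1\sqrt N.$$

Integrating, dividing by $N$ and letting $N\to\infty$, we get $\chi(\mu)\le4C_1\int\eta\,d\mu$ for every invariant $\mu$. By Ruelle's inequality, $P(-C\eta)\le0$ for $C\ge4C_1$. Any invariant measure on $K$ gives $\eta$ integral zero. So the pressure is exactly zero, and $-C\eta$ is not hyperbolic. ∎

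**Remark.** By (9), the derivatives $|Df^{F_k}(c_1)|$ are bounded for every $\ell>2$. So, contrary to the remark preceding the problem in [LR1, §1.1], Fibonacci maps with $\ell$ slightly above $2$ do not satisfy $|Df^n(c_1)|\to\infty$.
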